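\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\e}{{\rm e}}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\title{A short proof of the structure theorem for the\\
boundary valuation of a Shannon extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S=\bigcup_{n\ge0}R_n$ be the union of an infinite sequence of local
quadratic transforms of a regular local ring, and let $V$ be the limit of the
order valuation rings of the $R_n$. Heinzer, Olberding and Toeniskoetter
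express $V$ through two asymptotic functions $w$ and $\e$. If $S$ is
archimedean, then $V$ is the ring of the valuation $(w,-\e)$. Otherwise $\e$ is
a discrete valuation, and $V$ is its composite with a valuation of rational
rank $1$ induced by $w$. We give a short, self-contained proof of this theorem.
Both cases follow formally from the equalities $S=V\cap T$ and
$\ker\e=T^\times V^\times$, where $T$ is the Noetherian hull of $S$. The second
equality is nearly immediate when one takes transforms of rational functions
in place of ideals.
\end{abstract}

\section{Introduction and summary}

Let $(R,\m)$ be a regular local ring with quotient field $F$, and let
$R=R_0\subset R_1\subset\cdots$ be an infinite sequence of local quadratic
transforms, all of dimension at least $2$. By a result of Abhyankar
\cite[Lemma 12]{Abh}, the union of the $R_n$ is a valuation ring when
$\dim R=2$. Examples of Shannon \cite[Examples 4.7 and 4.17]{Sha} show that
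this fails in higher dimension. We use the terminology of Heinzer, Loper,
Olberding, Schoutens and Toeniskoetter \cite{HLOST}.

\begin{definition}
The local domain $S=\bigcup_{n\ge0}R_n$ is a \emph{Shannon extension} of $R$.
With $\ord_n$ the order valuation of $R_n$, its \emph{boundary valuation ring}
is
\[
V=\{q\in F\mid \ord_n(q)\ge0\text{ for }n\gg0\}.
\]
\end{definition}

Let $N$ be the maximal ideal of $S$, let $xS$ be $N$-primary, and put
$T=S[1/x]$. In \cite{HOT}, Heinzer, Olberding and Toeniskoetter attach to
$q\in F^\times$ the limit $w(q)$ of $\ord_n(q)/\ord_n(x)$ and the eventual
order $\e(q)$ of the transforms of $q$. Their main theorem
\cite[Theorems 6.4 and 8.5, Corollary 8.6]{HOT} determines $V$ from $w$ and
$\e$, and shows that $V$ has rank at most $2$. Their proof develops essential
prime elements, proves a lemma comparing factorizations into such elements,
and derives from it a series for $w$. The two cases of the theorem are then
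settled by separate computations with such series. The proof also draws on the
structure theory of \cite{HLOST} and on a theorem of Granja and
S\'anchez-Giralda \cite[Theorem 10]{GS}. The later article \cite{GHOT} quotes
the result, and we know of no other proof.

The proof given here rests on the equality
\[
\ker\e=T^\times V^\times .
\]
Its two inclusions are implicit in \cite[Lemma 5.4 and Corollary 5.5]{HOT},
where they come out of the factorization theory. We observe that the equality
can be read off from the definition of $\e$, because the transforms of a
rational function stop changing when their order becomes permanently zero. We
then show that, together with $S=V\cap T$, it determines $V$. Essential prime
elements and the factorization lemma are not needed. The series for $w$ is used
only for the statements involving the invariant $\tau$ and for the rational
rank.

In Section~\ref{sec2} we define transform sequences. In Section~\ref{sec3} we
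prove the facts from \cite{HLOST} that we need, so that the article depends
only on textbook commutative algebra. Section~\ref{sec4} contains the central
step, Theorem~\ref{key}.

The main theorem consists of Theorems~\ref{arch} and~\ref{nonarch}. For $S$
archimedean, Theorem~\ref{arch} shows that $(w,-\e)$ is a valuation with ring
$V$. For $S$ non-archimedean, Theorem~\ref{nonarch} shows that $\e$ is a
discrete valuation, and that $V$ is the composite of $\e$ with a valuation of
rational rank $1$ induced by $w$. Its last item replaces the appeal to
\cite{GS} by a direct calculation. Theorems~\ref{tau} and~\ref{cic} recover the
criteria of \cite{HOT}, in terms of $\tau$, for $S$ to be archimedean and to be
completely integrally closed. We do not revisit the examples in \cite{HOT} or
its results on generalized Krull domains.

For background we refer to \cite{Mat}. Local rings are not assumed Noetherian.
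We write $A^\times$ for the unit group of a ring $A$, and $\m_A$ for its maximal
ideal if $A$ is local. A domain $A$ is \emph{archimedean} if
$\bigcap_n a^nA=0$ for all nonunits $a$. Direct sums of ordered groups carry
the lexicographic order. Results of \cite{HKT,HLOST,HOT} are numbered as in the
arXiv versions.

\section{Transform of a rational function}\label{sec2}

Let $\m_n$ be the maximal ideal of $R_n$. Choose $x_n\in\m_n\setminus\m_n^2$ so
that $R_{n+1}$ is the localization of $R_n[\m_n/x_n]$ at a prime containing
$x_n$. Then $\m_nR_{n+1}=x_nR_{n+1}$, and the ideals
$x_0S\subseteq x_1S\subseteq\cdots$ have union $N$.

\begin{remark}\label{blowup}
If $x_n,y_1,\dots,y_s$ is a regular system of parameters of $R_n$, then
$R_n[\m_n/x_n]/(x_n)$ is a polynomial ring over $R_n/\m_n$ in the classes of the
$y_i/x_n$. In particular $x_nR_{n+1}$ is prime and
$\dim R_{n+1}\le\dim R_n$. We recall three classical facts.
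\begin{enumerate}
\item If $0\ne a\in R_n$ has order $r$, then $a/x_n^r$ lies in
$R_{n+1}\setminus x_nR_{n+1}$ and $\ord_{n+1}(a/x_n^r)\le r$.

Indeed, its class modulo $x_n$ is a nonzero polynomial of degree at most $r$.
The order of a polynomial at a prime is at most its degree, as one sees by
extending scalars to the residue field of the prime and expanding at the
resulting rational point.

\item If $Q$ is a prime of $R_{n+1}$ with $x_n\notin Q$, then
$(R_{n+1})_Q=(R_n)_{Q\cap R_n}$, since $(R_{n+1})_Q$ is a localization of
$R_n[1/x_n]$.

\item If $z_1,\dots,z_h$ are part of a regular system of parameters of $R_n$
and every $z_i/x_n$ lies in $\m_{n+1}$, then $x_n,z_1/x_n,\dots,z_h/x_n$ are
part of a regular system of parameters of $R_{n+1}$.

Indeed, the ideal $(z_1,\dots,z_h)+\m_n^2$ lies in $x_n\m_{n+1}$, so it does not
contain $x_n$. Hence the $z_i$ may be taken among the $y_i$, and the $z_i/x_n$
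become variables modulo $x_n$.
\end{enumerate}
\end{remark}

\begin{definition}
A \emph{transform sequence} is a sequence $(q_n)_{n\ge m}$ in $F^\times$ such
that
\[
q_{n+1}=q_n/x_n^{\ord_n(q_n)}\qquad\text{for all }n\ge m.
\]
\end{definition}

\begin{remark}\label{sequences}
A transform sequence may be started at any index with any element of
$F^\times$. Tails, termwise products and termwise quotients of transform
sequences are transform sequences. If $q_m\in R_m$, then $q_n\in R_n$, the ideal
$q_nR_n$ is the usual transform of $q_mR_m$, and
\begin{equation}\label{product}
q_m=q_n\prod_{i=m}^{n-1}x_i^{\ord_i(q_i)} .
\end{equation}
In this case the nonnegative integers $\ord_n(q_n)$ are nonincreasing, by
Remark~\ref{blowup}(1). Every transform sequence is a quotient of two of this
kind, so $\ord_n(q_n)$ is always eventually constant.
\end{remark}

\section{Shannon extensions}\label{sec3}

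We first justify the standing hypothesis of \cite{HOT}. The statement is
\cite[Proposition 3.8]{HLOST}, and the count of parameters in the proof follows
\cite[Proposition 2.8]{HLOST}.

\begin{proposition}\label{primary}
The ideal $x_mS$ is $N$-primary for some $m$.
\end{proposition}

\begin{proof}
For each $j$, start a transform sequence with $x_j$ at the index $j+1$. Call
$j$ persistent if no term of this sequence is a unit of $S$. By
Remark~\ref{blowup}(3) and induction on $n$, the terms of index $n$ belonging to
the persistent $j<n$ are part of a regular system of parameters of $R_n$. So at
most $\dim R$ indices are persistent. Let $m$ exceed them all.

For $j\ge m$, Equation~\eqref{product} writes $x_j$ as a unit times a product of
elements $x_i$ with $i>j$. Hence $x_j$ divides a power of $x_{j+1}$ in $S$. The
ideals $x_jS$ with $j\ge m$ therefore have a common radical, which must be $N$.
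\end{proof}

Replacing $R$ by $R_m$ changes neither $S$ nor $V$. We may thus work in the
following setting, which includes that of \cite[Setting 3.3]{HOT}.

\begin{setting}\label{setting}
Keep the notation above, and suppose that $x_0S$ is $N$-primary. Fix any
$x\in S$ with $\sqrt{xS}=N$, and put
\[
T=S[1/x],\qquad P=\bigcap_{n\ge1}x^nS .
\]
\end{setting}

The ring $T$ is called the \emph{Noetherian hull} of $S$ in \cite{HLOST}. Every
$x_nS$ is $N$-primary, so $T=S[1/x_n]$ and $x_n\in T^\times$. Hence the terms of
a transform sequence lie in a single coset of $T^\times$. A nonmaximal prime of
$S$ contains no $x_n$, so Remark~\ref{blowup}(2) gives
\begin{equation}\label{local}
S_Q=R_{Q\cap R}\qquad\text{for each prime }Q\ne N\text{ of }S.
\end{equation}

\begin{lemma}\label{units}
In Setting~\ref{setting}, if $(q_n)_{n\ge m}$ is a transform sequence in
$T^\times$, then $q_n\in R_n^\times$ for $n\gg0$.
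\end{lemma}

\begin{proof}
Write $q_m=b/x^k$ with $b\in S$. For large $l$, the term $q_l$ is a product of
integer powers of $b,x,x_m,\dots,x_{l-1}$, all of which lie in
$R_l\cap T^\times$. Passing to a tail and treating the factors separately, we
may assume $q_m\in R_m$.

We claim that no height $1$ prime of $R_n$ contains both $q_n$ and $\m_m$. This
holds for $n=m$ because $\dim R_m\ge2$. A height $1$ prime of $R_{n+1}$
containing $q_{n+1}$ does not contain $x_n$, by Remark~\ref{blowup}(1). By
Remark~\ref{blowup}(2) it contracts to a height $1$ prime of $R_n$, and this
prime contains $q_n$. The claim follows by induction.

Since $q_m$ is a unit of $S[1/x_m]$, it divides a power of $x_m$ in $R_n$ for
$n\gg0$, and so does $q_n$. For such $n$, every prime of $R_n$ containing $q_n$
contains $x_mR_n=\m_mR_n$. By the claim, $q_n$ is a unit of $R_n$.
\end{proof}

The next statements are \cite[Lemma 5.2 and Theorem 5.4]{HLOST}. We obtain both
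from one application of a known argument, in which a numerator and a denominator
are transformed together. It appears in \cite[Lemma 5.2]{HLOST},
\cite[Remark 3.3]{HKT} and \cite[Lemma 5.4]{HOT}.

\begin{lemma}\label{pencil}
In Setting~\ref{setting}, the following hold.
\begin{enumerate}
\item For $q\in F^\times$, the sign of $\ord_n(q)$ (positive, zero or negative)
is eventually constant. Hence $V$ is a valuation ring dominating $S$, and
$q\in V^\times$ if and only if $\ord_n(q)=0$ for $n\gg0$.
\item $S=V\cap T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q=a_m/b_m$ with $a_m,b_m$ in some $R_m$, taking for $b_m$ a power of $x$
if $q\in T$. Define $a_n,b_n\in R_n$ with $q=a_n/b_n$ recursively by
\[
r_n=\min\{\ord_n(a_n),\ord_n(b_n)\},\qquad
a_{n+1}=a_n/x_n^{r_n},\qquad b_{n+1}=b_n/x_n^{r_n}.
\]
If $\ord_n(b_n)=r_n$, then $r_{n+1}\le\ord_{n+1}(b_{n+1})\le r_n$ by
Remark~\ref{blowup}(1), and likewise for $a_n$. Thus $r_n$ is nonincreasing and
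eventually constant. From then on, each of the conditions $\ord_n(b_n)=r_n$ and
$\ord_n(a_n)=r_n$ remains true once it is true. They say respectively that
$\ord_n(q)\ge0$ and $\ord_n(q)\le0$. This proves (1).

If $q\in V\cap T$, then $\ord_n(b_n)=r_n$ for $n\gg0$, so a tail of $(b_n)$ is a
transform sequence in $T^\times$. By Lemma~\ref{units}, $b_n\in R_n^\times$ for
$n\gg0$, and so $q\in S$. The reverse inclusion is clear.
\end{proof}

\section{Asymptotic orders}\label{sec4}

\begin{definition}
In Setting~\ref{setting}, for $q\in F^\times$ put
\[
\e(q)=\lim_{n\to\infty}\ord_n(q_n),\qquad
w(q)=\lim_{n\to\infty}\frac{\ord_n(q)}{\ord_n(x)}\in[-\infty,+\infty],
\]
where $(q_n)$ is any transform sequence in the coset $qT^\times$. Put also
$w(0)=+\infty$ and $\tau=\sum_{n\ge0}w(x_n)$.
\end{definition}

The first limit exists by Remark~\ref{sequences}. It does not depend on the
sequence, by Lemma~\ref{units} applied to the quotient of two choices. Thus
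$\e\colon F^\times\to\mathbb Z$ is a homomorphism, and by Remark~\ref{sequences}
it is the function of \cite[Definition 5.1]{HOT}. The second limit exists for
the reason given in \cite[Theorem 5.6]{HOT}: if a rational number $l/k$ lay
strictly between the lower and upper limits, then $\ord_n(q^k/x^l)$ would change
sign infinitely often, contrary to Lemma~\ref{pencil}(1).

\begin{remark}\label{w}
We have $w(qq')=w(q)+w(q')$ whenever the right side is defined. Moreover:
\begin{enumerate}
\item $w\ge0$ on $V$, $w=0$ on $V^\times$, and $w(q)>0$ implies $q\in\m_V$.
\item $w>0$ on $N$, since each element of $N$ has a power in $xS$.
\item $w$ is finite on $T^\times$, since for $u\in T^\times$ both $x^ku$ and
$x^k/u$ lie in $S$ for some $k$.
\item $P=\{t\in T\mid w(t)=+\infty\}$, since for such $t$ every $t/x^n$ lies in
$V\cap T=S$.
\end{enumerate}
\end{remark}

\begin{theorem}\label{key}
In Setting~\ref{setting}, the following hold.
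\begin{enumerate}
\item For nonzero $t\in T$ we have $\e(t)\ge0$, with equality if and only if
$t\in T^\times$.
\item $\ker\e=T^\times V^\times$. In particular,
\begin{equation}\label{star}
q^{\e(a)}\in a^{\e(q)}\,T^\times V^\times\qquad\text{for all }a,q\in F^\times.
\end{equation}
\item If $\e(q)\ge0$, then $q^k\in tV^\times$ for some $k\ge1$ and $t\in T$. If
also $q\in\m_V$, then $w(q)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The constant sequence $1$ shows that $\e$ vanishes on $T^\times$. After
multiplying by a power of $x$, we may assume $t\in R_m$. The transform sequence
with $t_m=t$ has $t_n\in R_n$, so $\e(t)\ge0$. If $\e(t)=0$, then some $t_n$ is
a unit of $R_n$, and so $t\in T^\times$.

(2) If $q\in V^\times$, then the constant sequence $q$, started at a large
index, is a transform sequence with all orders zero. Thus $\e(q)=0$. Conversely,
if $\e(q)=0$, then a transform sequence in $qT^\times$ has $\ord_n(q_n)=0$, and
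hence $q_{n+1}=q_n$, for $n\gg0$. Its eventual value lies in
$V^\times\cap qT^\times$.

(3) If $\e(q)=0$, the first assertion follows from (2). If $\e(q)>0$, write
$q=a/b$ with $a,b\in S$. Then $\e(a)>0$ by (1), and \eqref{star} gives the
assertion with $k=\e(a)$. If also $q\in\m_V$, then $t\in\m_V\cap T=N$, so
$kw(q)=w(t)>0$.
\end{proof}

The invariant $\tau$ enters through the following formula, which is
\cite[Theorem 5.10]{HOT}.

\begin{proposition}\label{series}
In Setting~\ref{setting}, let $0\ne a\in R_m$, and let $(a_n)$ be the transform
sequence with $a_m=a$. Then $w(a)=\sum_{n\ge m}\ord_n(a_n)\,w(x_n)$.
\end{proposition}

\begin{proof}
By \eqref{product}, the partial sums are the numbers $w(a/a_n)$, and these are
at most $w(a)$. Let $l/k<w(a)$ be rational, with $k\ge1$. Then $c=a^k/x^l$ lies
in $V\cap T=S$, say $c\in R_j$. Let $(c_n)$ be the transform sequence with
$c_j=c$. By Lemma~\ref{units}, $a_n^k/c_n\in S^\times$ for $n\gg0$. For such $n$,
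\[
(a/a_n)^k/x^l=c/a_n^k\in(c/c_n)S\subseteq S,
\]
and therefore $w(a/a_n)\ge l/k$.
\end{proof}

\section{Archimedean Shannon extensions}

If $\dim S=1$, then $T=F$, so $\e=0$ and $V=S$ has rank $1$. If $\dim S\ge2$,
then $S$ has a nonzero element $a\notin T^\times$, and $\e(a)>0$ for every such
$a$. In this case we have the criterion of \cite[Theorem 6.1]{HOT}.

\begin{theorem}\label{tau}
In Setting~\ref{setting}, let $\dim S\ge2$. The following conditions are
equivalent.
\begin{enumerate}
\item $S$ is archimedean.
\item $w$ is finite on $F^\times$.
\item $w(a)$ is finite for some nonzero $a\in S\setminus T^\times$.
\item $\tau<\infty$.
\item Some rank $1$ valuation ring dominates $S$.
\end{enumerate}
When they hold, $w$ is a rank $1$ valuation whose ring $W$ contains $V$ and
dominates $S$.
\end{theorem}

\begin{proof}
If (1) holds, then $P=0$, and (2) follows from Remark~\ref{w}(4). If (2) holds,
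then $w$ is a finite limit of real valuations and hence is a valuation.
Remark~\ref{w} then gives the last assertion, and with it (5). Rank $1$
valuation rings are archimedean, so (5) implies (1).

Clearly (2) implies (3). The coefficients of the series in
Proposition~\ref{series} lie between $\e(a)$ and $\ord_m(a)$. Hence (3) implies
(4), and (4) implies (2).
\end{proof}

\begin{theorem}\label{arch}
In Setting~\ref{setting}, let $S$ be archimedean with $\dim S\ge2$. Then
\[
v\colon F^\times\to\mathbb R\oplus\mathbb Z,\qquad v(q)=(w(q),-\e(q)),
\]
is a valuation with ring $V$. In particular, $V$ has rank $1$ or $2$, and $W$ is
its rank $1$ overring. The ring $T$ is not local.
\end{theorem}

\begin{proof}
The map $v$ is a homomorphism that vanishes on $V^\times$. Let $0\ne q\in\m_V$.
Then $w(q)\ge0$, and if $w(q)=0$, then $\e(q)<0$ by Theorem~\ref{key}(3). Thus
$v(q)>0$. It follows that $v$ embeds the value group $F^\times/V^\times$ of $V$
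as an ordered subgroup of $\mathbb R\oplus\mathbb Z$.

For the last assertion we argue as in \cite[Theorem 8.3]{HOT}. Take a nonzero
$a\in S$ with $\e(a)>0$ and an integer $k>w(a)$. Then $1+x^k/a\in V^\times$, so
$\e(a+x^k)=\e(a)>0$. The nonunits $a+x^k$ and $a$ of $T$ differ by a unit.
\end{proof}

\section{The complete integral closure in the archimedean case}

Write $S^*$ for the complete integral closure of $S$. The next result, which
combines \cite[Theorem 7.2]{HOT} with part of \cite[Theorem 6.2]{HLOST}, decides
between the two ranks in Theorem~\ref{arch}.

\begin{theorem}\label{cic}
In Setting~\ref{setting}, let $S$ be archimedean with $\dim S\ge2$. Then
$S^*=W\cap T$, and the following conditions are equivalent.
\begin{enumerate}
\item $S\ne S^*$.
\item $V\ne W$, that is, $V$ has rank $2$.
\item $d\tau\in w(T^\times)$ for some integer $d\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
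By \eqref{local}, $T$ is an intersection of localizations of $R$. These rings
and $W$ are completely integrally closed, so $S^*\subseteq W\cap T$. Equality
holds because $x(W\cap T)\subseteq V\cap T=S$. In particular, (1) implies (2).

By Theorem~\ref{arch}, the elements of $W\setminus V$ are the $q$ with $w(q)=0$
and $\e(q)>0$. Given such a $q$, the element $t$ of Theorem~\ref{key}(3) lies in
$(W\cap T)\setminus V$. Thus (2) implies (1).

Finally, $w(q)\equiv\e(q)\tau$ modulo $w(T^\times)$ for all $q\in F^\times$. It
suffices to see this for $q\in R$, where it follows from
Proposition~\ref{series} because almost all coefficients equal $\e(q)$. Taking
$q\in W\setminus V$ shows that (2) implies (3). If (3) holds and $\e(a)>0$, then
$w(a^d)=w(u)$ for some $u\in T^\times$, and $a^d/u\in W\setminus V$.
\end{proof}

\section{Non-archimedean Shannon extensions}

The following theorem contains \cite[Theorems 8.1 and 8.5, Corollary 8.6]{HOT}.
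The descent used for item (3) is the two-element case of the argument in
\cite[Proposition 5.12]{HOT}, which comes from \cite{HKT}.

\begin{theorem}\label{nonarch}
In Setting~\ref{setting}, let $S$ be non-archimedean.
\begin{enumerate}
\item For $q\in F^\times$, the value $w(q)$ is $+\infty$, finite or $-\infty$
according as $\e(q)$ is positive, zero or negative. The function $\e$ is a rank
$1$ discrete valuation whose ring $E$ contains $V$. The ring $T$ is local with
maximal ideal $P$, and $E$ dominates $T$.

\item The function $w$ induces a valuation $w'$ on $E/\m_E$ with ring
$W'=V/\m_E$, so $V$ is the ring of the composite of $\e$ and $w'$. The ring $W'$
extends the valuation ring $S/P$ of the field $T/P$, and both have value group
$w(T^\times)$.

\item $w(T^\times)\subseteq\mathbb Q$. Hence $w'$ has rational rank $1$, and $V$
has rank $2$ and rational rank $2$. If $\m_E=\pi E$, then $V$ is the ring of the
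valuation
\[
F^\times\to\mathbb Z\oplus\mathbb Q,\qquad
q\mapsto\bigl(j,\,w(q/\pi^j)\bigr),\quad\text{where }j=\e(q)/\e(\pi).
\]

\item If $R/(P\cap R)$ is regular, then $\e$ is the order valuation of $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Each nonunit of $S$ has a power in $xS$, so the hypothesis gives a nonzero
$a\in P$. Then $w(a)=+\infty$, so $a\notin T^\times$ and $\e(a)>0$. Since $w$ is
finite on $T^\times V^\times$, applying $w$ to \eqref{star} proves the first
assertion.

In particular, $\e\ge0$ on $V\setminus\{0\}$. Given $q,q'\in F^\times$ with
$q+q'\ne0$, we may assume $q'/q\in V$, and then
$\e(q+q')=\e(q)+\e(1+q'/q)\ge\e(q)$. So $\e$ is a valuation and $V\subseteq E$.
By Theorem~\ref{key}(1), the nonunits of $T$ form the ideal $T\cap\m_E$, which
is $P$ by Remark~\ref{w}(4).

(2) Since $V\subseteq E$, the ring $W'=V/\m_E$ is a valuation ring of $E/\m_E$
with value group $E^\times/V^\times$. On $E^\times=T^\times V^\times$, the
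function $w$ is a real-valued homomorphism. It vanishes on $V^\times$, and it is
positive on $E^\times\cap\m_V$ by Theorem~\ref{key}(3). Hence it induces a
valuation $w'$ with ring $W'$ and value group $w(T^\times)$. The restriction of
$w'$ to the subfield $T/P$ has ring $(V\cap T)/P=S/P$ and value group
$w(T^\times)$.

(3) Call $y,z\in\m_n\cap T^\times$ an irrational pair in $R_n$ if $w(y)/w(z)$ is
irrational. Suppose that $w(u)\notin\mathbb Q$ for some $u\in T^\times$. Then
$x$ and $x^ku$ form an irrational pair in $R_n$ for suitable $k$ and $n$.

Given an irrational pair $y,z$ in $R_n$, label it so that $w(z)/w(x_n)$ is
irrational. The element $z/x_n$ of $R_{n+1}$ has nonzero value, so it is a
nonunit, and $x_n,z/x_n$ is an irrational pair in $R_{n+1}$. The sum of the two
values has decreased by $w(y)\ge w(x_n)$. This step can be repeated
indefinitely and the sum stays positive, so $\tau<\infty$. That contradicts
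Theorem~\ref{tau}, which applies because $0\subsetneq P\subsetneq N$ is a chain
of primes. Thus $w(T^\times)\subseteq\mathbb Q$. By (2), the displayed
homomorphism is nonnegative exactly on $V\setminus\{0\}$, and the remaining
assertions follow.

(4) The prime $\p=P\cap R$ is generated by part $z_1,\dots,z_h$ of a regular
system of parameters of $R$, and $T=S_P=R_\p$ by (1) and \eqref{local}. Let
$0\ne f\in T$ have order $r$ in $T$. Then $f=G(z_1,\dots,z_h)$ for a form $G$ of
degree $r$ with coefficients in $T$, not all in $P$. Choose a coefficient that
divides all the others with respect to $V$. It has finite $w$-value, so it is a
unit of $T$. Dividing $f$ and $G$ by it, we may assume that the coefficients lie
in $V\cap T=S$ and that one of them is $1$.

Put $p_n=x_0\cdots x_{n-1}\in T^\times$. The elements $z_i/p_n$ lie in
$P\subseteq N$ for every $n$. By Remark~\ref{blowup}(3) and induction, they are
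part of a regular system of parameters of $R_n$. Once $R_n$ contains the
coefficients of $G$, the element
\[
f/p_n^r=G(z_1/p_n,\dots,z_h/p_n)
\]
therefore has order exactly $r$ in $R_n$. For large $n$ these elements form a
transform sequence in $fT^\times$, and so $\e(f)=r$.
\end{proof}

\end{document}
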